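\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\hs}{\mathcal{T}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\dir}[2]{(\!(#1,#2)\!)}

\title{Invariant measures for the stochastic Navier--Stokes equations\\
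in unbounded 2D domains via a Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brze\'zniak, Motyl and Ondrej\'at proved that the stochastic 2D Navier--Stokes equations with multiplicative noise have an invariant measure in every Poincar\'e domain, bounded or not. We give a short proof which never leaves the norm topology. We construct a Lyapunov function with compact sublevel sets, after which the classical Krylov--Bogoliubov argument applies. Of the original assumptions on the noise, only the Lipschitz condition is needed.
\end{abstract}

\section{Introduction}

The Krylov--Bogoliubov method produces an invariant measure from two ingredients: the Feller property and the tightness of the time-averaged laws of one solution. For the stochastic 2D Navier--Stokes equations in a bounded domain, tightness rests on the Rellich theorem, see Flandoli \cite{F}. In an unbounded domain the Sobolev embeddings are in general not compact, and a substitute has to be found.

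For additive noise in Poincar\'e domains, Brze\'zniak and Li \cite{BL} obtained an invariant measure from the asymptotic compactness of a random dynamical system. Multiplicative noise was treated by Brze\'zniak, Motyl and Ondrej\'at \cite{BMO}, who followed \cite{MS,BOS} and passed to the weak topology. There tightness is immediate, and the work lies in proving that the semigroup is sequentially weakly Feller. This takes a tightness criterion in a non-metrizable space of paths, the Jakubowski--Skorokhod theorem, and the identification of a limit as a martingale solution. The weak Feller approach has since been applied to several other equations, see for instance \cite{BF,BFZ}.

The aim of this paper is to prove the main result of \cite{BMO}, Theorem 6.5 there, without these tools. In a Poincar\'e domain $\ocal\subset\R^2$ we consider the equation
\begin{equation}\label{NS}
du+\bigl[\acal u+B(u,u)\bigr]\,dt=f\,dt+G(u)\,dW ,
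\end{equation}
in the notation of Sections \ref{sec-prel} and \ref{sec-snse}. The coefficient $G$ may depend on $\nabla u$ and has Lipschitz constant $L<\sqrt2$. In the norm topology of the energy space $\rH$ the Feller property follows from the usual uniqueness estimate. We show that tightness holds in this topology too, by applying the It\^o formula to $\sqrt{1+\Psi}$, where
\begin{equation}\label{Psi-intro}
\Psi(u)=|u|^2+\sum_{k\ge1}\frac1k\,|Q_ku|^2
\end{equation}
and $Q_k$ removes the first $n_k$ coordinates in a suitable orthonormal basis.

The idea is as follows. Split $u$ into its first $n_{k-1}$ coordinates, the next $n_k-n_{k-1}$ coordinates, and the tail $Q_ku$. Since $L<\sqrt2$, the tail dissipates energy at a fixed rate. It receives energy from the other two parts. The contribution of the first part is negligible if $n_k$ is large enough compared with $n_{k-1}$. The contribution of the middle part need not be small, but it is square summable in $k$. The weights $1/k$ now do two jobs. As $\sum k^{-2}<\infty$, the total error is finite. As $\sum k^{-1}=\infty$, the sublevel sets of $\Psi$ are compact.

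Compactness in the norm topology in unbounded domains is usually obtained in one of two ways. The first is Ball's energy equation method. It was applied to the Navier--Stokes equations by Rosa \cite{R} and in \cite{BL,N}, and to the stochastic Schr\"odinger equation in \cite{EKZ}. The second is Wang's method of tail estimates \cite{W}, which cuts off in space and, for fluids, has to contend with the pressure, see \cite{WKM}. Our argument is a tail estimate in which finite-rank projections replace the spatial cut-offs, as in the flattening condition of \cite{MWZ}. Two further ingredients are borrowed. The basis comes from the proof of the Weyl--von Neumann theorem \cite[\S X.2]{K}. Averaging over nested cut-offs to reduce the error they cause is a classical device, familiar from De Giorgi's slicing argument and from quasicentral approximate units \cite{A}. We are not aware of an earlier use of a function such as \eqref{Psi-intro} for this problem.

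No result of \cite{BMO} is used. Besides textbook facts, we quote only the It\^o formula and the well-posedness of \eqref{NS}, which is needed to define the semigroup.

Sections \ref{sec-prel} and \ref{sec-snse} contain the notation, the assumptions and the energy estimate. Section \ref{sec-cont} gives the standard proof of the Feller and Markov properties. The new argument is in Section \ref{sec-lyap}, and the main result, Theorem \ref{thm-main}, is stated and proved in Section \ref{sec-inv}.

\section{Preliminaries}\label{sec-prel}

Let $\ocal\subset\R^2$ be an open connected set with smooth boundary, and let $\vcal$ be the space of smooth divergence-free vector fields with compact support in $\ocal$. Let $\rH$ and $\rV$ be the closures of $\vcal$ in $L^2(\ocal,\R^2)$ and $H^1(\ocal,\R^2)$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of $\rH$, and put
\[
\dir uv=(\nabla u,\nabla v)_{L^2},\qquad \|u\|=|\nabla u|_{L^2}.
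\]
Throughout, $\ocal$ is a \emph{Poincar\'e domain}, so that for some $\lambda>0$
\begin{equation}\label{poincare}
\lambda|u|^2\le\|u\|^2,\qquad u\in\rV .
\end{equation}
As in \cite[Section 2 and (6.1)]{BMO}, the norm of $\rV$ in such a domain is $\|\cdot\|$. We have $\rV\subset\rH\subset\rV'$, with duality $\dual\cdot\cdot$. Define $\acal:\rV\to\rV'$ and $B:\rV\times\rV\to\rV'$ by
\[
\dual{\acal u}{v}=\dir uv,\qquad \dual{B(u,v)}{w}=b(u,v,w)=\int_\ocal (u\cdot\nabla v)\cdot w\,dx .
\]
For $u,v,w\in\rV$ we have, see \cite{T},
\begin{equation}\label{b}
b(u,v,w)=-b(u,w,v),\qquad |b(u,v,w)|\le|u|_{L^4}\|v\|\,|w|_{L^4},\qquad |u|_{L^4}^2\le C|u|\,\|u\| .
\end{equation}
Let $\rK$ be a separable Hilbert space and $\hs=\hs(\rK,\rH)$ the space of Hilbert--Schmidt operators from $\rK$ to $\rH$.

\begin{lemma}\label{lem-compact}
For every $e\in\rV$, the linear map $u\mapsto B(u,e)$ is compact from $\rV$ to $\rV'$.
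\end{lemma}

\begin{proof}
If $e\in\vcal$, then $|B(u,e)|_{\rV'}\le C|\nabla e|_{L^\infty}|u|_{L^2(\operatorname{supp}e)}$, and the claim follows from the Rellich theorem. In general, approximate $e$ in $\rV$ by elements of $\vcal$. Since $|B(u,e)|_{\rV'}\le C\|u\|\,\|e\|$, the corresponding maps converge in operator norm.
\end{proof}

The Stokes operator need not have eigenvectors. The following basis will replace them.

\begin{lemma}\label{lem-basis}
There are an orthonormal basis $(e_i)_{i\ge1}$ of $\rH$, contained in $\rV$, and numbers $\lambda_i>0$ such that
\begin{equation}\label{basis}
\sum_i\lambda_i(u,e_i)^2\le\|u\|^2\le2\sum_i\lambda_i(u,e_i)^2,\qquad u\in\rV .
\end{equation}
\end{lemma}

\begin{proof}
The Stokes operator $\rA$ is the self-adjoint operator in $\rH$ associated with the closed form $\dir\cdot\cdot$. Thus $\rV=D(\rA^{1/2})$, $\|u\|=|\rA^{1/2}u|$ and $\rA\ge\lambda$. For $j\in\mathbb Z$ let $\rH_j\subset\rV$ be its spectral subspace for the interval $[2^j,2^{j+1})$. Then $\rH=\bigoplus_j\rH_j$, and the components $u_j$ of $u\in\rV$ satisfy
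\[
\sum_j2^j|u_j|^2\le\|u\|^2\le\sum_j2^{j+1}|u_j|^2 .
\]
Choose an orthonormal basis of each $\rH_j$, enumerate their union as $(e_i)$, and put $\lambda_i=2^j$ for $e_i\in\rH_j$.
\end{proof}

For $n\ge0$ and $g\in\rV'$ put $\Pi_ng=\sum_{i\le n}\dual g{e_i}e_i$. On $\rH$ this is an orthogonal projection, and $\dual{\Pi_ng}{u}=\dual g{\Pi_nu}$ for $u\in\rV$. By \eqref{basis}, $I-\Pi_n$ has norm at most $\sqrt2$ on $\rV$, and hence on $\rV'$. It tends to $0$ pointwise on $\rH$, and so by density on $\rV'$. Acting by composition on $\hs$, it has norm at most $1$ and again tends to $0$ pointwise. A bounded sequence of operators which converges pointwise converges uniformly on compact sets. Therefore
\begin{equation}\label{uniform}
I-\Pi_n\to0\quad\text{uniformly on relatively compact subsets of $\rV'$ and of $\hs$.}
\end{equation}

\section{Stochastic Navier--Stokes equations}\label{sec-snse}

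The following assumption is in force in the rest of the paper.

\begin{assumption}\label{ass}
The force $f$ belongs to $\rV'$, and $G:\rV\to\hs$ satisfies, for some $L<\sqrt2$,
\begin{equation}\label{lip}
|G(u)-G(v)|_{\hs}\le L\|u-v\|,\qquad u,v\in\rV .
\end{equation}
\end{assumption}

\begin{remark}
Inequality \eqref{lip} is condition (G2) of \cite{BMO}, with the same norm and the same range of $L$ as in Theorem 6.5 there. The other conditions on the noise in that theorem, namely (G1), (G3) with $\lambda_0=0$, and (G4), are not assumed here.
\end{remark}

The letter $C$ denotes constants which depend only on $\lambda$, $L$, $|f|_{\rV'}$ and $|G(0)|_{\hs}$. Put $\delta=(2-L^2)/2>0$. Since $L^2<2-\delta$, the Young inequality gives
\begin{equation}\label{young}
(L\alpha+\beta)^2\le(2-\delta)\alpha^2+C\beta^2,\qquad \alpha,\beta\ge0 .
\end{equation}
Let $W$ be a cylindrical Wiener process on $\rK$, defined on a stochastic basis $(\Omega,\fcal,(\fcal_t),\mathbb P)$ satisfying the usual conditions. We abbreviate $F(u)=f-\acal u-B(u,u)$.

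\begin{definition}
A \emph{solution} of \eqref{NS} is an adapted process $u$ whose paths lie in the space $C([0,\infty);\rH)\cap L^2_{\rm loc}([0,\infty);\rV)$ and such that, almost surely,
\[
u(t)=u(0)+\int_0^tF(u(s))\,ds+\int_0^tG(u(s))\,dW(s)\quad\text{in }\rV',\qquad t\ge0 .
\]
\end{definition}

We quote two known results.

\medskip\noindent\textbf{Well-posedness.} \emph{For every $x\in\rH$, and on every stochastic basis as above, there is a pathwise unique solution $u(\cdot,x)$ with $u(0,x)=x$. Its law does not depend on the choice of the basis and of $W$.}

\smallskip
Under the hypotheses of \cite{BMO} this is proved in \cite[Section 7]{BM}. Under Assumption \ref{ass} alone it is \cite[Theorem 2.1]{PYZ}, together with the Yamada--Watanabe theorem \cite{RSZ}.

\medskip\noindent\textbf{It\^o formula} \cite{KR,GK}. \emph{Let $v$, $g$ and $\sigma$ be progressively measurable processes whose paths are locally square integrable with values in $\rV$, $\rV'$ and $\hs$ respectively. Suppose that $v(0)\in\rH$ and $dv=g\,dt+\sigma\,dW$ in $\rV'$. Then $v$ has continuous paths in $\rH$, and}
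\[
d|v|^2=\bigl(2\dual gv+|\sigma|_{\hs}^2\bigr)\,dt+2(v,\sigma\,dW).
\]

This formula applies to solutions and to their differences, because $|B(u,u)|_{\rV'}\le C|u|\,\|u\|$ by \eqref{b}. It also shows that the weakly continuous solutions considered in \cite{BM,BMO} are solutions in the above sense.

Below, $M$ denotes a continuous local martingale starting from $0$, which may change from line to line. Whenever we take expectations, we first stop $M$ along a localizing sequence. The remaining terms are nonnegative, and the stopping is removed by the Fatou lemma and monotone convergence.

Let $Q=I-\Pi_n$, $n\ge0$. Subtracting the scalar It\^o formulae for $(u,e_i)^2$, $i\le n$, from the formula for $|u|^2$, we find that every solution satisfies
\begin{equation}\label{ito}
d|Qu|^2=D_Q(u)\,dt+dM,\qquad\text{where}\quad D_Q(u)=2\dual{F(u)}{Qu}+|QG(u)|_{\hs}^2 .
\end{equation}
For $Q=I$ we use $b(u,u,u)=0$, the bound $|G(u)|_{\hs}\le L\|u\|+|G(0)|_{\hs}$ and \eqref{young} to get
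\begin{equation}\label{D0}
D_I(u)\le-\delta\|u\|^2+2|f|_{\rV'}\|u\|+C\le-\tfrac\delta2\|u\|^2+C,\qquad u\in\rV .
\end{equation}
Taking expectations in \eqref{ito} yields the energy estimate
\begin{equation}\label{energy}
\E\int_0^T\|u(t,x)\|^2\,dt\le C(|x|^2+T),\qquad x\in\rH,\ T>0 .
\end{equation}

\section{Continuous dependence on the initial state}\label{sec-cont}

This section is standard and is included for completeness. The exponential weight in the next proof is due to Schmalfuss \cite{S}.

\begin{lemma}\label{lem-cont}
Let $u$ and $v_n$, $n\ge1$, be solutions on the same stochastic basis, driven by the same $W$. If $\E|u(0)-v_n(0)|^2\to0$, then $v_n(t)\to u(t)$ in probability in $\rH$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Put $w=u-v_n$. By \eqref{b} we have $\dual{B(u,u)-B(v_n,v_n)}{w}=b(w,u,w)$ and, for some constant $c$,
\[
2|b(w,u,w)|\le C|w|\,\|w\|\,\|u\|\le(2-L^2)\|w\|^2+c\|u\|^2|w|^2 .
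\]
The It\^o formula and \eqref{lip} give $d|w|^2\le c\|u\|^2|w|^2\,dt+dM$. Hence
\[
\E\Bigl[e^{-c\int_0^t\|u(s)\|^2ds}\,|w(t)|^2\Bigr]\le\E|w(0)|^2\to0 .
\]
The weight is almost surely positive and does not depend on $n$, so the claim follows.
\end{proof}

For a bounded Borel function $\varphi$ on $\rH$ put
\begin{equation}\label{semigroup}
P_t\varphi(x)=\E\,\varphi(u(t,x)),\qquad x\in\rH,\ t\ge0 .
\end{equation}

\begin{prop}\label{prop-feller}
If $\varphi\in C_b(\rH)$ and $s,t\ge0$, then $P_t\varphi\in C_b(\rH)$ and $P_{s+t}\varphi=P_sP_t\varphi$.
\end{prop}

\begin{proof}
The first claim is immediate from Lemma \ref{lem-cont}. For the second, let $v(\cdot,y)$ be the solution starting from $y\in\rH$ and driven by $W(s+\cdot)-W(s)$, on the augmented natural filtration of that process. It is independent of $\fcal_s$ and has the law of $u(\cdot,y)$. Choose countably valued $\fcal_s$-measurable random variables $\xi_n$ with $|\xi_n-u(s,x)|\le1/n$. Then $v(\cdot,\xi_n)$ and $u(s+\cdot,x)$ are solutions for the filtration $(\fcal_{s+t})_{t\ge0}$, driven by the same process. By Lemma \ref{lem-cont} and the first claim,
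\[
P_{s+t}\varphi(x)=\lim_n\E\,\varphi(v(t,\xi_n))=\lim_n\E\,P_t\varphi(\xi_n)=P_sP_t\varphi(x).\qedhere
\]
\end{proof}

\section{A Lyapunov function with compact sublevel sets}\label{sec-lyap}

Given integers $0=n_0<n_1<n_2<\cdots$, we put $Q_k=I-\Pi_{n_k}$ and decompose $u\in\rV$, for each $k\ge1$, as
\[
u=p_k+d_k+q_k,\qquad p_k=\Pi_{n_{k-1}}u,\qquad d_k=(\Pi_{n_k}-\Pi_{n_{k-1}})u,\qquad q_k=Q_ku .
\]
The vectors $d_k$ involve disjoint sets of coordinates. Hence \eqref{basis} gives
\begin{equation}\label{blocks}
\|q_k\|^2\le2\|u\|^2,\qquad \sum_{k\ge1}\|d_k\|^2\le2\|u\|^2 .
\end{equation}
We first choose the $n_k$ so that $p_k$ has almost no effect on the tail.

\begin{lemma}\label{lem-gap}
The integers $n_k$ can be chosen so that, for all $k\ge1$ and $u\in\rV$,
\begin{align}
\bigl|Q_k\bigl(f-\acal p_k-B(u,p_k)\bigr)\bigr|_{\rV'}&\le2^{-k}(1+|u|)(1+\|u\|),\label{gap1}\\
|Q_kG(p_k)|_{\hs}^2&\le2^{-k}(1+|u|)^3.\label{gap2}
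\end{align}
\end{lemma}

\begin{proof}
Suppose that $n=n_{k-1}$ has been chosen. Then
\[
f-\acal p_k-B(u,p_k)=f-\sum_{i\le n}(u,e_i)\bigl[\acal e_i+B(u,e_i)\bigr].
\]
Divided by $(1+|u|)(1+\|u\|)$, this is a linear combination, with coefficients in $[-1,1]$, of the vectors $f$, $\acal e_i$ and $B\bigl(u/(1+\|u\|),e_i\bigr)$, $i\le n$. By Lemma \ref{lem-compact}, these quotients form a relatively compact subset of $\rV'$ as $u$ ranges over $\rV$.

Next, by \eqref{lip}, the map $p\mapsto(1+|p|)^{-3/2}G(p)$ is continuous on the finite-dimensional space $\Pi_n\rH$ and tends to $0$ at infinity. Its range is therefore relatively compact in $\hs$.

Apply \eqref{uniform} to these two sets and recall that $|p_k|\le|u|$. Both inequalities then hold for every sufficiently large $n_k$.
\end{proof}

We fix such a sequence $(n_k)$ and estimate the drift in \eqref{ito}.

\begin{lemma}\label{lem-drift}
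For all $k\ge1$ and $u\in\rV$,
\[
D_{Q_k}(u)\le-\delta\|q_k\|^2+C(1+|u|)\Bigl[\|u\|\,\|d_k\|+2^{-k}(1+\|u\|^2)\Bigr].
\]
\end{lemma}

\begin{proof}
We write $p,d,q$ for $p_k,d_k,q_k$. Since $b(u,q,q)=0$,
\[
\dual{F(u)}q=-\|q\|^2+\dual{f-\acal p-B(u,p)}{q}-\dir dq-b(u,d,q).
\]
Moving $Q_k$ to the other side of the duality and using \eqref{gap1}, we get
\[
|\dual{f-\acal p-B(u,p)}{q}|\le2^{-k}(1+|u|)(1+\|u\|)\|u\| .
\]
By \eqref{b}, \eqref{blocks} and $|q|\le|u|$,
\[
|\dir dq|+|b(u,d,q)|\le\|d\|\bigl(\|q\|+|u|_{L^4}|q|_{L^4}\bigr)\le C(1+|u|)\|u\|\,\|d\| .
\]
For the noise, \eqref{lip} gives $|Q_kG(u)|_{\hs}\le L\|q\|+L\|d\|+|Q_kG(p)|_{\hs}$. Thus, by \eqref{young} and \eqref{gap2},
\[
|Q_kG(u)|_{\hs}^2\le(2-\delta)\|q\|^2+C\|d\|^2+C2^{-k}(1+|u|)^3 .
\]
Here $\|d\|^2\le\sqrt2\,\|u\|\,\|d\|$ by \eqref{blocks}, and $(1+|u|)^2\le C(1+\|u\|^2)$ by \eqref{poincare}. Inserting these bounds into $D_{Q_k}(u)=2\dual{F(u)}q+|Q_kG(u)|_{\hs}^2$ proves the lemma.
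\end{proof}

For $u\in\rH$ define
\[
\Psi_m(u)=|u|^2+\sum_{k=1}^m\frac1k|Q_ku|^2,\qquad \Psi(u)=\sup_m\Psi_m(u)\in[0,\infty].
\]

\begin{prop}\label{prop-lyap}
The sets $\{\Psi\le R\}$, $R>0$, are compact in $\rH$. For all $x\in\rH$, $m\ge1$ and $T>0$,
\begin{equation}\label{main-est}
\E\int_0^T\sqrt{\Psi_m(u(t,x))}\,dt\le C\Bigl(\sqrt{1+\Psi_m(x)}+|x|^2+T\Bigr),
\end{equation}
where $C$ does not depend on $x$, $m$ or $T$.
\end{prop}

\begin{proof}
The set $\{\Psi\le R\}$ is closed and bounded. Since $|Q_ku|$ is nonincreasing in $k$, its elements satisfy $|Q_ku|^2\le R/(1+\frac12+\dots+\frac1k)$. This bound tends to $0$ and $I-Q_k$ has finite rank, so the set is compact.

By \eqref{blocks} and the Cauchy--Schwarz inequality, $\sum_k\frac1k\|d_k\|\le C\|u\|$. Hence \eqref{D0}, Lemma \ref{lem-drift} and \eqref{poincare} give, with $\gamma=\delta\lambda/2$,
\[
D_I(u)+\sum_{k=1}^m\frac1kD_{Q_k}(u)\le-\gamma\Psi_m(u)+C(1+|u|)(1+\|u\|^2),\qquad u\in\rV .
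\]
Now let $u=u(\cdot,x)$ and $Y=1+\Psi_m(u)$. By \eqref{ito}, the left-hand side above is the drift of the real semimartingale $Y$. We apply the scalar It\^o formula to $\sqrt Y$ and drop the second-order term, which is nonpositive. Since $Y\ge1$ and $1+|u|\le\sqrt{2Y}$, we obtain
\begin{align*}
d\sqrt Y&\le\frac{-\gamma(Y-1)+C(1+|u|)(1+\|u\|^2)}{2\sqrt Y}\,dt+dM\\
&\le\Bigl[-\frac\gamma2\sqrt Y+C(1+\|u\|^2)\Bigr]dt+dM .
\end{align*}
Taking expectations yields
\[
\frac\gamma2\,\E\int_0^T\sqrt{Y(t)}\,dt\le\sqrt{Y(0)}+C\,\E\int_0^T(1+\|u(t)\|^2)\,dt ,
\]
and \eqref{main-est} follows from \eqref{energy}.
\end{proof}

\section{Existence of an invariant measure}\label{sec-inv}

The following result contains \cite[Theorem 6.5]{BMO}.

\begin{theorem}\label{thm-main}
Let $\ocal\subset\R^2$ be a Poincar\'e domain, let $f\in\rV'$, and let $G$ satisfy \eqref{lip} with $L<\sqrt2$. Then the semigroup \eqref{semigroup} has an invariant measure: there is a Borel probability measure $\mu$ on $\rH$ such that $P_t^*\mu=\mu$ for all $t\ge0$.
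\end{theorem}

\begin{proof}
For $T\ge1$ define a probability measure on $\rH$ by $\mu_T(\Gamma)=\frac1T\int_0^T\mathbb P(u(s,0)\in\Gamma)\,ds$. Take $x=0$ in \eqref{main-est} and let $m\to\infty$. By monotone convergence $\int\sqrt\Psi\,d\mu_T\le C$, and so
\[
\mu_T(\Psi>R)\le C/\sqrt R,\qquad T\ge1,\ R>0 .
\]
As $\{\Psi\le R\}$ is compact, the family $(\mu_T)$ is tight on $\rH$. By the Prokhorov theorem, $\mu_{T_j}$ converges weakly to a probability measure $\mu$ along some sequence $T_j\to\infty$.

Let $\varphi\in C_b(\rH)$ and $t\ge0$. By Proposition \ref{prop-feller}, $P_t\varphi\in C_b(\rH)$ and
\[
\Bigl|\int(P_t\varphi-\varphi)\,d\mu_T\Bigr|=\frac1T\Bigl|\int_T^{T+t}P_s\varphi(0)\,ds-\int_0^tP_s\varphi(0)\,ds\Bigr|\le\frac{2t}T\sup|\varphi| .
\]
Letting $T=T_j\to\infty$, we get $\int P_t\varphi\,d\mu=\int\varphi\,d\mu$. Hence $P_t^*\mu=\mu$.
\end{proof}

The same estimate controls all invariant measures at once.

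\begin{cor}
Every invariant measure $\mu$ satisfies $\int\sqrt\Psi\,d\mu\le C$. The set of invariant measures is compact for the weak convergence of probability measures on $(\rH,|\cdot|)$.
\end{cor}

\begin{proof}
Let $\varphi=\min(m,\sqrt{\Psi_m})$. By \eqref{main-est}, $\limsup_{T\to\infty}\frac1T\int_0^TP_t\varphi(x)\,dt\le C$ for every $x\in\rH$. These averages are bounded by $m$, so invariance and the reverse Fatou lemma give $\int\varphi\,d\mu\le C$. Now let $m\to\infty$. The set of invariant measures is thus tight, and it is closed by the Feller property.
\end{proof}

\begin{remark}
The set $\{\Psi<\infty\}$, with the norm $\sqrt\Psi$, is a Hilbert space compactly embedded in $\rH$. It plays the part that $\rV$ plays in a bounded domain, but it depends on $f$ and $G$ through the choice of $(n_k)$. Our argument bypasses, and does not reprove, the sequential weak Feller property and the three-dimensional convergence results of \cite{BMO}.
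\end{remark}

\end{document}
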